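\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Measures with bounded non-centered maximal operators]{Characterizations of the measures with bounded non-centered maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize the non-atomic Radon measures on $\R^d$, $d\ge2$, whose non-centered Hardy--Littlewood maximal operator is of weak type $(1,1)$. This happens exactly when the estimate holds for single Dirac masses, and exactly when Vitali's covering argument applies. For measures of full support, it happens exactly when the measure is doubling up to a bounded number of exceptional dyadic annuli. The same results hold for the homothets of any convex body, if their boundaries are null. In the plane, for every Radon measure and every convex body, we also determine the $L^p$ range up to its endpoint: restricted type $(p,p)$ is equivalent to testing on intersections of two balls. This testing theorem fails for $d\ge3$.
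\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\mu$ be a nonzero Radon measure on $\R^d$, and let $K\subset\R^d$ be a bounded open convex set containing the origin. By a \emph{ball} we mean a set $B(c,r)=c+rK$ with $c\in\R^d$ and $r>0$. The non-centered Hardy--Littlewood maximal operator is
\[
 M_\mu f(x)=\sup_{\substack{B\ni x\\ \mu(B)>0}}\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
It is of weak type $(1,1)$ when $d=1$, and also when $\mu$ is doubling. For other measures, its behavior varies widely. Sj\"ogren \cite{Sjogren} showed that weak type $(1,1)$ fails for the Gaussian measure in the plane. With Euclidean balls, the Gaussian operator is nevertheless bounded on $L^p$ for all $p>1$, by a theorem of Forzani, Scotto, Sj\"ogren and Urbina \cite{Forzani}; see \cite{SjogrenSoria} for other radial measures. There are also radially decreasing densities for which every $L^p$ estimate with $p<\infty$ fails \cite{Infante}. Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS} studied the non-radial density $e^{-\sum|x_j|}$ as a model case. Bui and Ly \cite{BuiLy} recently completed that study: for
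\[
 d\mu_\alpha(x)=\prod_{j=1}^d|x_j|^{\alpha_j}e^{-|x_j|}\,dx,\qquad\alpha_j>-1,
\]
and all $\ell^q$ balls in $d\ge2$, they proved the $L^p$ estimates and disproved weak type $(1,1)$.

Behind these results lies the problem of deciding which measures and which averaging sets give a bounded operator; compare the introduction of \cite{BuiLy}. The characterizations that we know of require special structure. Vargas \cite{Vargas} treated Euclidean balls and rotation invariant measures of full support. She proved that weak type $(1,1)$ is then equivalent to the doubling property away from the origin. Savvopoulou and Wedrychowicz \cite{SW} extended her theorem to planar measures that are products in polar coordinates, under a density hypothesis on one factor.

In this paper, we solve the weak type $(1,1)$ problem in all dimensions, with no symmetry or product structure. We also solve the $L^p$ problem in the plane, up to the endpoint of the range of $p$.

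We call $\mu$ \emph{$K$-diffuse} if either $\mu(\partial B)=0$ for every ball $B$, or $K$ is the Euclidean unit ball and $\mu$ has no atoms. Thus an absolutely continuous measure is $K$-diffuse for every $K$. Let $D(x,r)$ be the closed Euclidean ball, and put
\[
 A_j(x)=D(x,2^j)\setminus D(x,2^{j-1}),\qquad j\in\mathbb Z.
\]
Our first result is a geometric criterion.

\begin{theorem}\label{thm:geometric}
Let $d\ge2$, and let $\mu$ be $K$-diffuse with $\supp\mu=\R^d$. Then $M_\mu$ is of weak type $(1,1)$ if and only if there is $C_0$ such that
\begin{equation}\label{eq:G}
 \sum_{j:\,2^j\le\diam B}\min\{\mu(A_j(x)),\mu(B)\}\le C_0\,\mu(B)
\end{equation}
for every ball $B$ and every $x\in B$.
\end{theorem}

If the minimum is replaced by $\mu(A_j(x))$, then \eqref{eq:G} becomes a form of the doubling condition. Hence \eqref{eq:G} says that the doubling inequality holds after a bounded number of dyadic annuli, depending on $B$ and $x$, have been discarded.

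Theorem~\ref{thm:geometric} rests on the next result, in which the support is arbitrary. Set
\begin{align*}
 U(x,t)&=\bigcup\{B: x\in B,\ \mu(B)\le t\},\\
 B^*&=\bigcup\{B':\mu(B'\cap B)>0,\ \mu(B')\le\mu(B)\}.
\end{align*}

\begin{theorem}\label{thm:dirac}
Let $d\ge2$ and let $\mu$ be $K$-diffuse. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M_\mu$ is of weak type $(1,1)$.
\item There is $C_1$ such that $\mu(U(x,t))\le C_1t$ for all $x\in\supp\mu$ and $t>0$.
\item There is $C_2$ such that $\mu(B^*)\le C_2\mu(B)$ for every ball $B$.
\end{enumerate}
Each of the three constants is bounded in terms of any other, independently of $d$, $K$ and $\mu$.
\end{theorem}

Condition (ii) is the weak type estimate for the single Dirac mass $\delta_x$, whereas the usual discretization of maximal inequalities \cite{Guzman} requires all finite sums of Dirac masses. The counterexamples in \cite{NSSS,BuiLy} approximate one Dirac mass, and the theorem shows that this method detects every failure. Condition (iii) is what Vitali's covering argument needs when balls are selected by decreasing measure.

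Under a mild non-concentration hypothesis, doubling itself is necessary. We use the convention $\dist(x,\emptyset)=\infty$.

\begin{corollary}\label{cor:doubling}
Let $\mu$ be as in Theorem~\ref{thm:geometric}, and let $Z\subset\R^d$ be finite or empty. Suppose that, for some $\Lambda>1$,
\begin{equation}\label{eq:RD}
 \mu(D(x,\Lambda r))\ge2\mu(D(x,r))\quad\text{whenever }\Lambda r\le\dist(x,Z).
\end{equation}
Then $M_\mu$ is of weak type $(1,1)$ if and only if, for some $C$,
\begin{equation}\label{eq:doubling}
 \mu(D(x,2r))\le C\mu(D(x,r))\quad\text{whenever }Cr\le\dist(x,Z).
\end{equation}
\end{corollary}

The case $Z=\{0\}$ gives Vargas' criterion for non-atomic measures. It also gives the negative results of \cite{Sjogren,NSSS,BuiLy}, now for every $K$; see Remark~\ref{rem:examples}.

We turn to $p>1$. A \emph{lens} is an intersection of two balls. In the following theorem, nothing is assumed about atoms, boundaries or the support.

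\begin{theorem}\label{thm:plane}
Let $d=2$, let $\mu$ and $K$ be arbitrary, and let $1<p<\infty$. Let $X$ be either $L^p(d\mu)$ or $L^{p,\infty}(d\mu)$. If
\begin{equation}\label{eq:testing}
 \|M_\mu\one_L\|_X\le\mathcal T\mu(L)^{1/p}\quad\text{for every lens }L,
\end{equation}
then $\|M_\mu\one_E\|_X\le C_p\mathcal T\mu(E)^{1/p}$ for every Borel set $E$, where $C_p$ depends only on $p$.

Consequently, for $1\le p_0<\infty$, the operator $M_\mu$ is bounded on $L^p(d\mu)$ for all $p>p_0$ if and only if
\[
 \sup_{L}\frac1{\mu(L)}\int(M_\mu\one_L)^p\,d\mu<\infty\quad\text{for all }p_0<p<\infty,
\]
the supremum being taken over lenses of positive measure.
\end{theorem}

This is a testing theorem in the spirit of Sawyer \cite{Sawyer}, although no dyadic model of $M_\mu$ is used. It does not extend to higher dimensions, even if all convex sets are tested.

\begin{theorem}\label{thm:failure}
Let $d\ge3$ and let $K$ be the Euclidean unit ball. There are finite measures $\mu_n$ and a compact set $E$ such that
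\[
 \|M_{\mu_n}\one_L\|_{L^p(d\mu_n)}\le C_p\,\mu_n(L)^{1/p}
\]
for all $n\ge1$, all $1<p<\infty$ and all open convex sets $L$, while
\[
 \mu_n(\{M_{\mu_n}\one_E\ge1/2\})\ge cn\,\mu_n(E)>0
\]
with an absolute constant $c>0$.
\end{theorem}

The measures $\mu_n$ have atoms. We do not obtain an $L^p$ characterization for $d\ge3$, and for $d=2$ we do not decide the strong type at the critical exponent.

The proofs in \cite{NSSS,BuiLy} depend on explicit estimates for the measures of balls and of their sections. Our arguments are topological instead. For $p=1$, we use the fact that the balls of a given measure containing a given point form a connected family. For $p>1$, we use the planarity of Delaunay-type graphs together with the random sampling method of Clarkson and Shor \cite{CS}. This produces a random family of lenses, which takes the place of a Whitney decomposition.

Section~\ref{sec:prelim} contains three auxiliary lemmas. Theorems~\ref{thm:geometric} and~\ref{thm:dirac} and Corollary~\ref{cor:doubling} are proved in Section~\ref{sec:weak}, Theorem~\ref{thm:plane} in Section~\ref{sec:plane}, and Theorem~\ref{thm:failure} in Section~\ref{sec:failure}.

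\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $d\ge2$. Distances and diameters are Euclidean, $\mathcal H^{d-1}$ is Hausdorff measure, and $p'=p/(p-1)$. We write $\|f\|_{L^{p,\infty}}=\sup_{\lambda>0}\lambda\,\mu(\{|f|>\lambda\})^{1/p}$. A $K$-diffuse measure has no atoms. By dominated convergence, if $\mu(\partial B(c,r))=0$, then
\begin{equation}\label{eq:continuity}
 \mu\bigl(B(c',r')\triangle B(c,r)\bigr)\to0\quad\text{as }(c',r')\to(c,r).
\end{equation}

\subsection{Balls with charged boundary}
The first two lemmas allow us to move balls continuously while avoiding those for which \eqref{eq:continuity} fails.

\begin{lemma}\label{lem:null}
If $\mu$ is $K$-diffuse, then the set
$\mathcal N=\{(c,r):\mu(\partial B(c,r))>0\}\subset\R^{d+1}$
satisfies $\mathcal H^{d-1}(\mathcal N)=0$.
\end{lemma}
\begin{proof}
Only the Euclidean case needs a proof. Let $\nu$ be the image of $\mu$ under $x\mapsto(x,|x|^2)$. Call an affine subspace $V\subset\R^{d+1}$ minimal if $\nu(V)>0$ and its proper affine subspaces are $\nu$-null. Distinct minimal subspaces meet in a null set, so there are only countably many of them. Each has dimension at least two, since $\mu$ has no atoms and a line meets the paraboloid in at most two points.

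If $(c,r)\in\mathcal N$ and $b=r^2-|c|^2$, then the graph of $x\mapsto2c\cdot x+b$ has positive $\nu$-measure, so it contains a minimal subspace. Containing a given minimal subspace imposes at least three independent affine conditions on $(c,b)$. Hence $\mathcal N$ is covered by countably many manifolds of dimension at most $d-2$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $W\subset\R^d$ be open and connected, and let $\mathcal H^{d-1}(Y)=0$. Then $W\setminus Y$ is dense in $W$ and path connected.
\end{lemma}
\begin{proof}
Density is clear. If $a\notin Y$, the radial projection of $Y$ from $a$ is a null subset of the sphere. Thus $[a,y]\cap Y=\emptyset$ for Lebesgue almost every $y$. Two points of $W\setminus Y$ lying in an open convex subset of $W$ can therefore be joined by two segments in $W\setminus Y$. The general case follows by chaining such subsets.
\end{proof}

\subsection{Mass forces many occupied annuli}

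\begin{lemma}\label{lem:log}
Suppose that $\mu$ has no atoms. Let $F$ be compact, with $\mu(F)>0$ and $\diam F\le2^J$, where $J\in\mathbb Z$. Then there is $y\in F$ such that, for all $t>0$,
\[
 t\log\Bigl(1+\frac{\mu(F)}t\Bigr)\le6d\sum_{j\le J}\min\{\mu(A_j(y)),t\}.
\]
\end{lemma}
\begin{proof}
Put $F_J=F$. Given $F_j$, let $F_{j-1}$ be a set of the form $F_j\cap D(z,2^{j-2})$, $z\in\R^d$, with the largest possible measure. The maximum exists by upper semicontinuity. Write $m_j=\mu(F_j)$. Since $\diam F_j\le2^j$, the set $F_j$ is covered by $9^d$ Euclidean balls of radius $2^{j-2}$. So $m_j\le9^dm_{j-1}$, and
\begin{equation}\label{eq:telescoping}
 t\log\frac{t+m_j}{t+m_{j-1}}\le\min\{m_j-m_{j-1},\,td\log9\}\le3d\min\{m_j-m_{j-1},t\}.
\end{equation}
The compact sets $F_j$ shrink to a point $y$ as $j\to-\infty$, and $m_j\to\mu(\{y\})=0$. By maximality, $\mu(F_j\cap D(y,2^{j-2}))\le m_{j-1}$. As $F_j\subset D(y,2^j)$, this gives
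\[
 m_j-m_{j-1}\le\mu(A_j(y))+\mu(A_{j-1}(y)).
\]
Insert this in \eqref{eq:telescoping} and sum over $j\le J$.
\end{proof}

\section{Proof of the weak type \texorpdfstring{$(1,1)$}{(1,1)} characterizations}\label{sec:weak}

In this section $\mu$ is $K$-diffuse.

\subsection{Balls of a given measure}
For $0<2t<\mu(\R^d)$, let $\mathcal G$ be the family of balls $G$ with $\mu(G)=2t$ and $\mu(\partial G)=0$. Let $\mathcal G_x$ consist of those containing $x$. We use the pseudometric $\delta(B,B')=\mu(B\triangle B')$.

\begin{lemma}\label{lem:connected}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $x\in\R^d$, the space $(\mathcal G_x,\delta)$ is nonempty and connected.
\item Any two points of a ball of measure at most $t$ lie in a common member of $\mathcal G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The balls containing $x$ are the sets
\[
 B_{z,r}=x+r(K-z),\qquad z\in K,\quad r>0.
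\]
The map $(c,r)\mapsto z=(x-c)/r$ is locally Lipschitz. Hence, by Lemmas~\ref{lem:null} and~\ref{lem:paths},
\[
 K'=\{z\in K:\mu(\partial B_{z,r})=0\text{ for all }r>0\}
\]
is dense in $K$ and path connected. For fixed $z$, the balls $B_{z,r}$ increase with $r$, their intersection is $\{x\}$, and their union is $\R^d$. By \eqref{eq:continuity}, for each $z\in K'$ we can choose one of them, say $G_z$, in $\mathcal G_x$.

(i) Let $B_{z,r}\in\mathcal G_x$ and $z'\in K'$. One of $G_{z'}$ and $B_{z',r}$ contains the other, so
\[
 \delta(G_{z'},B_{z',r})=|2t-\mu(B_{z',r})|\le\delta(B_{z,r},B_{z',r}).
\]
By \eqref{eq:continuity}, $\delta(G_{z'},B_{z,r})\to0$ as $z'\to z$. Thus $z'\mapsto G_{z'}$ is continuous on $K'$ and has dense image in $\mathcal G_x$. A space with a dense connected subset is connected.

(ii) Let $y\in B_{z,r}$, where $\mu(B_{z,r})\le t$. Choose $r'<r$ with $y\in B_{z,r'}$. The closure of $B_{z,r'}$ lies in $B_{z,r}$, so $y\in B_{z',r'}\subset B_{z,r}$ for some $z'\in K'$ near $z$. Since $\mu(B_{z',r'})<2t$, we have $x,y\in B_{z',r'}\subset G_{z'}$.
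\end{proof}

Let $B$ be a ball of positive measure and let $m\ge1$. Denote by $N_m(B)$ the union of all balls occurring in chains $B=B_0,B_1,\dots,B_m$ such that
\[
 \mu(B_i)\le\mu(B),\qquad\mu(B_{i-1}\cap B_i)>0,\qquad1\le i\le m.
\]
Repetitions are allowed, and $N_1(B)=B^*$.

\begin{proposition}\label{prop:chains}
If condition \textup{(ii)} of Theorem~\ref{thm:dirac} holds, then
$\mu(N_m(B))\le C(C_1,m)\,\mu(B)$.
\end{proposition}
\begin{proof}
Put $t=\mu(B)$. We may assume that $2t<\mu(\R^d)$ and that $C_1$ is a positive integer. Set $n=C_1+1$. Call $G,G'\in\mathcal G$ \emph{adjacent} if $\mu(G\cap G')\ge t/n^2$.

Fix $x\in\supp\mu$. Members of $\mathcal G_x$ at $\delta$-distance less than $t$ are adjacent. By Lemma~\ref{lem:connected}(i), the adjacency graph on $\mathcal G_x$ is therefore connected. Its diameter is less than $2n$. Indeed, otherwise the alternate vertices of a shortest path would include $n$ pairwise non-adjacent balls, and then
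\[
 \mu(U(x,2t))\ge2nt-\binom n2\frac t{n^2}>2C_1t .
\]

For an open set $V$, let $T(V)$ be the union of all $G\in\mathcal G$ with $\mu(G\cap V)\ge t/n^2$. The set $\{(x,y):y\in U(x,2t)\}$ is open and symmetric. Hence Tonelli's theorem gives
\begin{equation}\label{eq:T}
 \frac t{n^2}\,\mu(T(V))\le\int\mu(V\cap U(y,2t))\,d\mu(y)
 =\int_V\mu(U(x,2t))\,d\mu(x)\le2C_1t\,\mu(V).
\end{equation}
The operation $T$ is monotone, and $G'\subset T(G)$ if $G'$ is adjacent or equal to $G$. The diameter bound thus shows that
\begin{equation}\label{eq:engulf}
 G'\subset T^{2n}(G)\quad\text{if }G,G'\in\mathcal G\text{ and }G\cap G'\cap\supp\mu\ne\emptyset.
\end{equation}

Now fix $x_0\in B\cap\supp\mu$ and $G\in\mathcal G_{x_0}$. Given a chain $B_0,\dots,B_m$ and a point $x_{m+1}\in B_m$, choose $x_i\in B_{i-1}\cap B_i\cap\supp\mu$ for $1\le i\le m$. By Lemma~\ref{lem:connected}(ii), there are $G_i\in\mathcal G$ containing $x_i$ and $x_{i+1}$, for $0\le i\le m$. Applying \eqref{eq:engulf} $m+1$ times, we get $x_{m+1}\in T^{2n(m+1)}(G)$. Consequently, by \eqref{eq:T},
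\[
 \mu(N_m(B))\le(2C_1n^2)^{2n(m+1)}\,2t .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dirac}}
Assume (i), with constant $C$. Let $x\in\supp\mu$, and let $F\subset U(x,t)$ be compact. Cover $F$ by finitely many balls that contain $x$ and have measure at most $t$. Their intersection $V$ is a neighborhood of $x$, so $\mu(V)>0$. The function $f=\one_V/\mu(V)$ satisfies $M_\mu f\ge1/t$ on $F$. Thus $\mu(F)\le Ct$, and (ii) follows.

Proposition~\ref{prop:chains} with $m=1$ shows that (ii) implies (iii).

Assume (iii). Cover a compact set $F\subset\{M_\mu f>\lambda\}$ by finitely many balls on which the average of $|f|$ exceeds $\lambda$. Go through them in order of decreasing measure, and select a ball if it meets each previously selected ball in a null set. Every ball of the cover lies in $B^*$ for some selected $B$. Summing over the selected balls, we obtain
\[
 \mu(F)\le C_2\sum\mu(B)\le\frac{C_2}\lambda\int|f|\,d\mu ,
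\]
which proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:geometric}}\label{sec:geometric}
\emph{Necessity.} Suppose that $M_\mu$ is of weak type $(1,1)$. Let $x\in B$ and $t=\mu(B)$, and fix $s=2^j\le\diam B$.

Choose $\kappa=\kappa(K)\in(0,1/2)$ so that $K$ contains a closed Euclidean ball of radius $\kappa\diam K$. The ball $x+(s/\diam B)(B-x)$ lies in $B\cap D(x,s)$ and contains a closed Euclidean ball of radius $\kappa s$. Hence there is a point $q_j$ with
\begin{equation}\label{eq:qj}
 D(q_j,\kappa s/2)\subset B,\qquad\kappa s/2\le|q_j-x|\le s.
\end{equation}
Define
\[
 W_j=\{y:\kappa s/3<|y-x|<2s\},\qquad W_j^*=\{y:\kappa s/6<|y-x|<3s\}.
\]
The shell $W_j$ contains $q_j$ and $A_j(x)$, and it is connected because $d\ge2$. Choose $\rho$ with $\diam(\rho K)=\kappa s/6$. Then $B(y,\rho)\subset W_j^*$ for $y\in W_j$.

We slide a ball $B(y,\rho)$ around the shell until its measure reaches $t$. By Lemmas~\ref{lem:null} and~\ref{lem:paths}, the set $W'=\{y\in W_j:\mu(\partial B(y,\rho))=0\}$ is dense in $W_j$ and path connected. The function $\varphi(y)=\mu(B(y,\rho))$ is continuous on $W'$. By \eqref{eq:qj}, there is $y_1\in W'$ with $B(y_1,\rho)\subset B$. Let $P$ be the set of points that can be joined to $y_1$ by a path in $W'$ along which $\varphi\le t$.

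For $y\in P$ there are points $y_1,\dots,y_l=y$ in $P$ such that consecutive balls $B(y_i,\rho)$ intersect. In a shortest such sequence, the balls with odd indices are disjoint. They lie in $D(x,3s)$, so comparison of volumes gives $l\le m$ for some $m=m(K)$. Since $\mu$ has full support, it follows that
\[
 B(y,\rho)\subset N_m(B)\cap W_j^*,\qquad y\in P.
\]
If $\varphi\le t$ throughout $W'$, then $P=W'$ and these balls cover $A_j(x)$. Otherwise, by continuity along a path, $P$ contains a point at which $\varphi=t$. In both cases,
\[
 \min\{\mu(A_j(x)),t\}\le\mu(N_m(B)\cap W_j^*).
\]
The shells $W_j^*$ have bounded overlap. Summing in $j$ and using Theorem~\ref{thm:dirac} and Proposition~\ref{prop:chains}, we obtain \eqref{eq:G}.

\smallskip
\emph{Sufficiency.} Since $\min\{a,t\}/t$ is nonincreasing in $t$, condition \eqref{eq:G} implies
\begin{equation}\label{eq:Gt}
 \sum_{2^j\le\diam B}\min\{\mu(A_j(y)),t\}\le C_0t\qquad\text{if }y\in B\text{ and }\mu(B)\le t.
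\end{equation}
Let $F\subset U(x,t)$ be compact, with $\mu(F)>0$. Cover it by finitely many balls $B_i\ni x$ of measure at most $t$, and let $R$ be the largest of their diameters. Choose $J$ with $2R\le2^J<4R$, and let $y\in F$ be given by Lemma~\ref{lem:log}. Pick $i$ with $y\in B_i$ and put $r=\diam B_i$, so that $|x-y|\le r$.

We split the sum in Lemma~\ref{lem:log} into three parts. By \eqref{eq:Gt}, the indices with $2^j\le r$ contribute at most $C_0t$. If $4r\le2^j\le R/2$, then
\[
 A_j(y)\subset A_{j-1}(x)\cup A_j(x)\cup A_{j+1}(x).
\]
These indices contribute at most $3C_0t$, by \eqref{eq:Gt} applied to the largest ball and the point $x$. At most five indices $j\le J$ remain. Hence
\[
 \log(1+\mu(F)/t)\le6d(4C_0+5).
\]
This proves condition (ii) of Theorem~\ref{thm:dirac}, and so $M_\mu$ is of weak type $(1,1)$.\qed

\subsection{Proof of Corollary~\ref{cor:doubling}}
Suppose that $M_\mu$ is of weak type $(1,1)$, so that \eqref{eq:G} holds. We may assume that $C_0$ is an integer and that $\Lambda=2^l$ with $l\in\mathbb N$. Let $B=B(c,r)$ satisfy $\dist(B,Z)\ge\diam B$, and let $x\in B$. At most $C_0$ of the annuli in \eqref{eq:G} have measure at least $\mu(B)$. Among the $(C_0+1)l$ largest annuli, there are therefore $l$ consecutive ones $A_{i+1}(x),\dots,A_{i+l}(x)$ each of measure less than $\mu(B)$. By \eqref{eq:RD},
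\[
 \mu(D(x,2^i))\le\mu(D(x,2^{i+l}))-\mu(D(x,2^i))\le l\mu(B).
\]
Thus $\mu(D(x,\eta\diam B))\le l\mu(B)$ for all $x\in B$, where $\eta=2^{-(C_0+1)l-1}$. A bounded number of these Euclidean balls cover $B(c,(1+\eta/2)r)$, so
\[
 \mu\bigl(B(c,(1+\eta/2)r)\bigr)\le C\mu(B(c,r)).
\]
Iterating a bounded number of times and comparing $K$ with Euclidean balls gives \eqref{eq:doubling}.

Conversely, assume \eqref{eq:doubling}. Let $x\in B$, and use the notation of Section~\ref{sec:geometric}. Only a bounded number of the shells $W_j^*$ meet $Z$. For any other $j$ with $2^j\le\diam B$, we have $\dist(W_j,Z)\ge\kappa2^j/6$. Fix a small constant $\varepsilon>0$, and apply \eqref{eq:doubling} along chains of boundedly many Euclidean balls of radius $\varepsilon2^j$ centered in $W_j$. This gives
\[
 \mu(A_j(x))\le C\mu(D(q_j,\varepsilon2^j))\le C\mu(B\cap W_j^*).
\]
Summation in $j$ proves \eqref{eq:G}.\qed

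\begin{remark}\label{rem:examples}
A rotation invariant measure satisfies \eqref{eq:RD} with $Z=\{0\}$ and $\Lambda=4$, as one sees by rotating $x$ to a point at distance $3r$ from it.

Next, let $d\mu=w\,dx$, where $w>0$ almost everywhere and $w(\theta x)\ge cw(x)$ for $1/2\le\theta\le1$. Take an integer $N\ge2^{d+1}/c$. If $6Nr\le|x|$, the sets $(1-3ir/|x|)D(x,r)$, $1\le i\le N$, are disjoint subsets of $D(x,6Nr)$, each of measure at least $c2^{-d}\mu(D(x,r))$. So \eqref{eq:RD} holds again with $Z=\{0\}$. Iterating \eqref{eq:doubling} along a ray would give $\mu(\{|x|>R\})\ge R^{-a}$ for some $a$ and all large $R$. Therefore, if such a measure has finite moments of all orders, weak type $(1,1)$ fails for every $K$. This applies to the measures $\mu_\alpha$ and, after a translation, to every positive log-concave probability density.
\end{remark}

\begin{remark}
Diffuseness cannot be omitted from Theorems~\ref{thm:geometric} and~\ref{thm:dirac}. Let $K=(-1,1)^2$, and let $\mu$ be area plus length on the first coordinate axis. Squares meeting the axis satisfy $\mu(B(c,3r))\le9\mu(B(c,r))$, and the other squares see only Lebesgue measure. Hence $M_\mu$ is of weak type $(1,1)$. However, for small $r$, the square $B=(0,r)^2$ has $\mu(B)=r^2$ and $\mu(B^*)\ge r$. At points of $B$ close to the axis, the sum in \eqref{eq:G} is at least $cr^2\log(1/r)$.
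\end{remark}

\section{Proof of the \texorpdfstring{$L^p$}{Lp} characterization in the plane}\label{sec:plane}

In this section $d=2$. Finite families of balls may contain repetitions, and repeated balls count as different members.

\subsection{Planarity and random sampling}
For a finite family $\mathcal R$ and $i=2,3$, let $\Gamma_i(\mathcal R)$ be the following graph on $\mathcal R$. Two members are joined if some point lies in both of them and in at most $i$ members altogether. The next lemma is known in combinatorial geometry, where it is used to color homothets; compare \cite{CK}. We give a proof that needs no general position or strict convexity.

\begin{lemma}\label{lem:planar}
The graph $\Gamma_2(\mathcal R)$ is planar. In particular, any $n$ of its vertices span at most $3n$ edges.
\end{lemma}
\begin{proof}
Let $\|\cdot\|_K$ be the Minkowski functional of $K$. Write the members as $B_i=\{\phi_i<0\}$, where $\phi_i(x)=\|x-c_i\|_K-r_i$. For an edge $\{B_i,B_j\}$, choose a point $x$ lying in these two members only, and draw the edge as $[c_i,x]\cup[x,c_j]$. If $y\in[c_i,x]$ and $l\ne i,j$, then
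\[
 \phi_i(y)=\phi_i(x)-\|x-y\|_K<\phi_l(x)-\|x-y\|_K\le\phi_l(y).
\]
Thus $\min\{\phi_i,\phi_j\}<\phi_l$ along the whole edge, for all $l\ne i,j$. It follows that edges without a common vertex are drawn disjointly. This persists under a small perturbation that puts the drawing in general position. The Hanani--Tutte theorem \cite{Tutte} states that a graph is planar if it has a drawing in which any two edges without a common vertex cross an even number of times. The edge count follows from Euler's formula.
\end{proof}

Let $\mathcal F$ be a finite family, and let $a_B\ge0$ for $B\in\mathcal F$. The \emph{Poisson sample} with intensities $a_B$ is the random family $\mathcal R$ containing $N_B$ copies of each $B$, where the $N_B$ are independent Poisson variables with means $a_B$. The identity $\E[N_B\psi(N_B-1)]=a_B\E\psi(N_B)$ gives Mecke's formula
\begin{equation}\label{eq:mecke}
 \E\sum_{B\in\mathcal R}\Psi(B,\mathcal R\setminus\{B\})=\sum_{B\in\mathcal F}a_B\,\E\Psi(B,\mathcal R),\qquad\Psi\ge0.
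\end{equation}
On the left, one copy of $B$ is removed. We first use \eqref{eq:mecke} to prove a weighted form of the Clarkson--Shor estimate \cite{CS}.

\begin{lemma}\label{lem:CS}
Let $h=\sum_{B\in\mathcal F}w_B\one_B$ with $w_B\ge0$, and let $\tau>0$. Let $\mathcal P$ be the set of pairs $(B,B')\in\mathcal F\times\mathcal F$ such that $B\cap B'$ contains a point where $h\le\tau$. Then
\[
 \sum_{(B,B')\in\mathcal P}w_Bw_{B'}\le17\tau\sum_{B\in\mathcal F}w_B .
\]
\end{lemma}
\begin{proof}
Take the Poisson sample $\mathcal R$ with intensities $w_B/\tau$. For $(B,B')\in\mathcal P$, fix $x\in B\cap B'$ with $h(x)\le\tau$. Count the ordered pairs of distinct members of $\mathcal R$ that are copies of $B$ and $B'$, respectively, and are the only members containing $x$. By two applications of \eqref{eq:mecke}, which also cover $B=B'$, the expected count is $w_Bw_{B'}\tau^{-2}e^{-h(x)/\tau}$. Every counted pair is an oriented edge of $\Gamma_2(\mathcal R)$. Hence Lemma~\ref{lem:planar} gives
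\[
 \frac1{e\tau^2}\sum_{\mathcal P}w_Bw_{B'}\le6\,\E(\#\mathcal R)=\frac6\tau\sum_{\mathcal F}w_B,
\]
and $6e<17$.
\end{proof}

\subsection{Random lenses inside a level set}
A maximum over an empty family is understood to be zero.

\begin{proposition}\label{prop:lenses}
Let $h=\sum_{B\in\mathcal F}w_B\one_B$ with $\mathcal F$ finite and $w_B\ge0$, and let $k>0$. There is a random finite family $\mathcal L$ of lenses such that
\begin{align}
 \E\sum_{L\in\mathcal L}\mu(L)&\le\frac3k\int_{\{h>k/200\}}h\,d\mu,\label{eq:packing}\\
 k\,\mu(\{k<h\le2k\})&\le C\,\E\sum_{B\in\mathcal F}w_B\max_{L\in\mathcal L}\mu(B\cap L),\label{eq:capture}
\end{align}
where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
Put $\Omega=\{h>k/200\}$. For a finite family $\mathcal R$, define
\[
 \mathcal L(\mathcal R)=\{B\cap B':\{B,B'\}\text{ is an edge of }\Gamma_2(\mathcal R),\ B\cap B'\subset\Omega\}.
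\]
Let $\mathcal R$ be the Poisson sample with intensities $w_B/k$, and take $\mathcal L=\mathcal L(\mathcal R)$. The number $n(x)$ of members of $\mathcal R$ containing $x$ is a Poisson variable with mean $h(x)/k$. By Lemma~\ref{lem:planar}, $\sum_{L\in\mathcal L}\one_L(x)\le3n(x)\one_\Omega(x)$. This proves \eqref{eq:packing}.

Let $Y$ be the set of points $x$ such that $n(x)=3$ and the pairwise intersections of the three members containing $x$ all lie in $\Omega$. Fix $x$ with $k<h(x)\le2k$. Then $n(x)=3$ with probability at least $1/(6e)>1/17$. Conditionally on this event, the three members, taken in random order, are independent with law $w_B/h(x)$ on $\mathcal F_x=\{B\in\mathcal F:x\in B\}$. Apply Lemma~\ref{lem:CS} to $\mathcal F_x$ with $\tau=k/200$, noting that $\sum_{\mathcal F_x}w_B\one_B\le h$. It shows that the intersection of two such independent balls leaves $\Omega$ with probability at most $17\tau/h(x)\le17/200$. There are three pairs, and $51/200<1/2$. So $x\in Y$ with probability at least $1/34$, and
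\begin{equation}\label{eq:Y}
 \mu(\{k<h\le2k\})\le34\,\E\mu(Y).
\end{equation}

Now fix a realization of $\mathcal R$. Apply Lemma~\ref{lem:CS} to an arbitrary subfamily of $\mathcal R$, with unit weights and $\tau=3$. We find that every nonempty induced subgraph of $\Gamma_3(\mathcal R)$ has a vertex of degree at most $51$. Removing such vertices one at a time, we order $\mathcal R$ so that each member has at most $51$ later neighbors in $\Gamma_3(\mathcal R)$.

Let $x\in Y$, and let $B,B',B''$ be the members containing $x$, with $B$ the earliest. Then $B'$ and $B''$ are later neighbors of $B$. Moreover, they are the only members of $\mathcal R\setminus\{B\}$ containing $x$, so $B'\cap B''\in\mathcal L(\mathcal R\setminus\{B\})$. Consequently,
\[
 \mu(Y)\le\binom{51}2\sum_{B\in\mathcal R}\ \max_{L\in\mathcal L(\mathcal R\setminus\{B\})}\mu(B\cap L).
\]
Taking expectations and using \eqref{eq:mecke} and \eqref{eq:Y}, we obtain \eqref{eq:capture}.
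\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}
If $X=L^p(d\mu)$, let $\mathcal S$ be the set of nonnegative functions in the unit ball of $L^{p'}(d\mu)$. If $X=L^{p,\infty}(d\mu)$, let $\mathcal S$ consist of the functions $\mu(V)^{-1/p'}\one_V$ with $0<\mu(V)<\infty$. In both cases, nonnegative functions satisfy
\begin{equation}\label{eq:X}
 \|f\|_X\le\sup_{g\in\mathcal S}\int fg\,d\mu\le p'\|f\|_X,\qquad
 \bigl\|\max_if_i\bigr\|_X^p\le\sum_i\|f_i\|_X^p .
\end{equation}

Let $\mu(E)<\infty$. By the Lindel\"of property and monotone convergence, it is enough to estimate $M_{\mathcal F}\one_E$, where the supremum is restricted to a finite family $\mathcal F$ of balls of positive measure. Choose disjoint Borel sets $E_B\subset B$ with
\[
 M_{\mathcal F}\one_E=\sum_{B\in\mathcal F}\frac{\mu(B\cap E)}{\mu(B)}\one_{E_B}.
\]
Fix $g\in\mathcal S$, and set
\[
 w_B=\frac1{\mu(B)}\int_{E_B}g\,d\mu,\qquad h=\sum_{B\in\mathcal F}w_B\one_B,\qquad
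 H=\sup_{k>0}k^{p'}\mu(\{h>k\}).
\]
The function $h$ is bounded and has bounded support, so $H<\infty$. Also,
\begin{equation}\label{eq:dual}
 \int g\,M_{\mathcal F}\one_E\,d\mu=\int_Eh\,d\mu\le pH^{1/p'}\mu(E)^{1/p}.
\end{equation}
For any finite family $\mathcal L$ of lenses, \eqref{eq:X} and \eqref{eq:testing} give
\[
 \sum_{B\in\mathcal F}w_B\max_{L\in\mathcal L}\mu(B\cap L)
 \le\int g\max_{L\in\mathcal L}M_\mu\one_L\,d\mu
 \le p'\mathcal T\Bigl(\sum_{L\in\mathcal L}\mu(L)\Bigr)^{1/p}.
\]
We apply this to the family of Proposition~\ref{prop:lenses}. By Jensen's inequality and the bound $\int_{\{h>a\}}h\,d\mu\le pHa^{1-p'}$,
\[
 k\,\mu(\{k<h\le2k\})\le C_p\mathcal T\Bigl(\frac1k\int_{\{h>k/200\}}h\,d\mu\Bigr)^{1/p}
 \le C_p\mathcal TH^{1/p}k^{-p'/p}.
\]
Since $1+p'/p=p'$, summing over the levels $k,2k,4k,\dots$ yields $H\le C_p\mathcal TH^{1/p}$. Thus $H^{1/p'}\le C_p\mathcal T$, and the first assertion follows from \eqref{eq:dual} and \eqref{eq:X}.

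In the second assertion, necessity is obvious. For sufficiency, we use the Marcinkiewicz theorem in the form given in \cite[Chapter~V]{SteinWeiss}: a sublinear operator of restricted weak type $(p,p)$ that is bounded on $L^\infty$ is bounded on $L^q$ for $p<q<\infty$.\qed

\section{Failure of the testing theorem in higher dimensions}\label{sec:failure}

In this section balls are Euclidean. It suffices to prove Theorem~\ref{thm:failure} for $d=3$, since the nonempty traces on $\R^3$ of the balls of $\R^d$ are exactly the balls of $\R^3$. As in Carleson's counterexample on the bidisc \cite{Carleson}, the obstruction comes from overlapping dyadic rectangles. Implicit constants depend at most on $p$.

\subsection{Balls that cut a cylinder}
We use cylindrical coordinates $(\varrho,\theta,y)$, and call $1-\varrho$ the \emph{depth} and $y$ the \emph{height} of a point. Put
\[
 E=\{\varrho=1,\ 0\le y\le1\},\qquad d\sigma=d\theta\,dy\ \text{ on }E.
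\]
Fix $n\ge1$. For $1\le j\le n$, set
\[
 b_j=2^{j-2n},\qquad u_j=b_j^2/64,\qquad s_j=2^{-j-2},\qquad r_j=\frac{s_j^2+u_j^2}{2u_j},\qquad\varrho_j=1-u_j+r_j .
\]
Let $\mathcal D_j$ be the partition of the square $\{0\le\theta<1,\ 0\le y<1\}\subset E$ into dyadic rectangles of width $b_j$ and height $2^{-j}$. Each has area $2^{-2n}$. For $R\in\mathcal D_j$ with center $(\theta_R,y_R)$, let $B_R$ be the ball with center $(\varrho_j,\theta_R,y_R)$ and radius $r_j$. Since $r_j^2-(\varrho_j-1)^2=s_j^2$,
\[
 B_R\cap E=\Bigl\{4\varrho_j\sin^2\frac{\theta-\theta_R}2+(y-y_R)^2<s_j^2\Bigr\}.
\]
From $u_j\le s_j^2/2$ we get $u_j\le s_j^2/\varrho_j\le2u_j$. Hence $\overline{B_R}\cap E$ lies in the interior of $R$, and $\sigma(B_R)\simeq\sigma(R)$. We shall use two further properties of $\overline{B_R}\cap\{\varrho\le1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Its points have depth at most $u_j$, with equality only at $q_R=(1-u_j,\theta_R,y_R)$.
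\item Its points satisfy $|y-y_R|\le s_j$, so none has height in $2^{-j}\mathbb Z$.
\end{enumerate}
The point $q_R$ lies in no other closed ball $\overline{B_{R'}}$. For $R'\in\mathcal D_{j'}$ with $j'\le j$ this follows from (a). For $j'>j$ it follows from (b), because $y_R\in2^{-j'}\mathbb Z$.

Let $V$ be the union of all the $\overline{B_R}$. Given $\eta>0$, choose a finite set $Z\subset D(0,10)\setminus(V\cup E)$ that is $\eta$-dense in $D(0,10)\setminus V$. For each $R$, choose $a_R\in B_R\setminus E$ within distance $\eta$ of $q_R$ and outside the other closed balls.

\begin{lemma}\label{lem:block}
If $\eta$ is sufficiently small, depending on $n$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A ball that contains $a_R$ and misses $Z$ contains no other $a_{R'}$ and no point of $E\setminus R$.
\item For each open convex set $L$ that misses $Z$, there is $j_0\in\{1,\dots,n\}$ such that
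\[
 \sigma(L\cap R)\lesssim2^{-|j-j_0|}\sigma(R),\qquad R\in\mathcal D_j,\quad1\le j\le n.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that the assertion fails for a fixed $R$ along a sequence $\eta\to0$. After passing to a subsequence, the offending balls converge locally to an open ball, an open half-space, or $\R^3$. Call the limit $B_\infty$. Its closure contains $q_R$ and a point outside $\overline{B_R}$. By the density of $Z$, we have $B_\infty\cap D(0,9)\subset V$. Near $q_R$, the set $V$ coincides with $\overline{B_R}$. Hence $B_\infty$ is a ball internally tangent to $B_R$ at $q_R$, of radius at most $r_j$. So $B_\infty\subset B_R$, a contradiction.

(ii) If $\sigma(L)<2^{-3n}$, any $j_0$ will do. For the other sets $L$, we claim that there is $j_0$ such that the horizontal projection of $L\cap E$ has diameter less than $b_{j_0}$, and its vertical projection has diameter less than $2^{1-j_0}$. This suffices, since then
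\[
 \sigma(L\cap R)\lesssim\min\{b_j,b_{j_0}\}\min\{2^{-j},2^{-j_0}\}=2^{-|j-j_0|}\sigma(R).
\]

Suppose that the claim fails along a sequence $\eta\to0$. We may assume that the closures of the offending sets $L\cap E$ converge in the Hausdorff metric to a compact set $F\subset E$. Then $\sigma(F)\ge2^{-3n}$, so the convex hull $Q$ of $F$ has nonempty interior. Each compact subset of this interior eventually lies in $L$. By the density of $Z$, it follows that $Q\subset V$.

Let $b$ and $\ell$ be the diameters of the horizontal and vertical projections of $F$. The midpoint of two points realizing $b$ has depth at least $b^2/8$. Shrink $Q$ by the factor $1/2$ toward this midpoint. Depth is concave and nonnegative on $Q$, so it is at least $b^2/16$ on the resulting set. The heights in this set fill a closed interval of length $\ell/2$. Thus it contains a point with height in $2^{-i}\mathbb Z$, where $\ell/4<2^{-i}\le\ell/2$. That point lies in some $\overline{B_R}$, say with $R\in\mathcal D_{j_0}$. By (a), $b\le b_{j_0}/2$. By (b), $j_0<i$, and so $\ell<2^{1-j_0}$. The claim therefore holds for the late terms of the sequence, a contradiction.
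\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}}
Fix $\eta$ as in Lemma~\ref{lem:block}, write $Z=\{z_1,\dots,z_N\}$, and define
\[
 \nu=\sigma+\sum_R\sigma(B_R)\,\delta_{a_R},\qquad m=\nu(\R^3),\qquad
 \mu=\mu_n=\nu+m\sum_{i=1}^N2^{i-1}\delta_{z_i}.
\]
We have $\mu(B_R)=2\sigma(B_R)$, so $M_\mu\one_E(a_R)\ge1/2$. The points $a_R$ have total mass comparable to $n$, while $\mu(E)=2\pi$. This proves the lower bound.

For the upper bound, let $L$ be open and convex. We divide the balls into three classes, with corresponding maximal operators $M_1$, $M_2$ and $M_3$.

\emph{Balls that meet $Z$.} Put $S_i=\supp\nu\cup\{z_1,\dots,z_i\}$, so that $\mu(S_i)=2^im$. If $z_i$ is the last point of $Z$ in $B$, then $B\cap\supp\mu\subset S_i$ and $\mu(B)\ge\mu(S_i)/2$. So $M_1$ is at most twice the maximal operator over the sets $S_i$, $\mu$-almost everywhere. These sets are nested, so the latter operator has weak type $(1,1)$ constant one. Thus $\|M_1\one_L\|_{L^p(d\mu)}^p\lesssim\mu(L)$.

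\emph{Balls that contain no atom.} The trace on $E$ of a ball with center $(\varrho_0,\theta_0,y_0)$ has the form $\{\phi(\theta)+\psi(y)<\gamma\}$, where
\[
 \phi(\theta)=4\varrho_0\sin^2\frac{\theta-\theta_0}2,\qquad\psi(y)=(y-y_0)^2-\min_{0\le v\le1}(v-y_0)^2 .
\]
It lies between $\{\phi<\gamma/2\}\times\{\psi<\gamma/2\}$ and $\{\phi<\gamma\}\times\{\psi<\gamma\}$. These are products of an arc and an interval, and their areas are comparable. So $M_2$ vanishes at the atoms and is controlled on $E$ by the strong maximal operator of $\sigma$. Hence $\|M_2\one_L\|_{L^p(d\mu)}^p\lesssim\mu(L)$.

\emph{Balls that miss $Z$ and contain some $a_R$.} By Lemma~\ref{lem:block}(i), such a ball meets $\supp\mu$ only in $R\cup\{a_R\}$. Its measure and that of $R\cup\{a_R\}$ are both comparable to $\mu(\{a_R\})\simeq\sigma(R)$. Therefore
\[
 \int(M_3\one_L)^p\,d\mu\lesssim\mu(L)+\sum_{j=1}^n\sum_{R\in\mathcal D_j}\sigma(L\cap R)\Bigl(\frac{\sigma(L\cap R)}{\sigma(R)}\Bigr)^{p-1}.
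\]
If $L$ meets $Z$, the double sum is at most $\sum_R\sigma(R)\lesssim m\le\mu(L)$. If $L$ misses $Z$, Lemma~\ref{lem:block}(ii) bounds it by a constant times
\[
 \sigma(L)\sum_j2^{-(p-1)|j-j_0|}\lesssim\mu(L).
\]
Adding the three estimates gives the upper bound.\qed

\end{document}
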